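\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\title{Stochastic tunneling in spatial Moran models:\\
optimal conditions and all almost neutral limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time until some cell of a $d$-dimensional torus carries two mutations. Durrett and Moseley showed that it is asymptotically exponential if the first mutation is neutral and the population size lies between two bounds. We remove both bounds and find all the limit laws, in every dimension, throughout the critical window for selection. For almost neutral and for weakly advantageous mutations, we give a necessary and sufficient condition for the exponential law. In $d\ge2$ we also find, up to logarithmic factors, the selective advantage at which space stops acting as a time change.
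\end{abstract}

\section{Introduction}\label{sec1}

Many cancers begin when one cell has been hit by two mutations, for example by the loss of both copies of a tumor suppressor gene. The waiting time $\tau_2$ for this event is well understood in the neutral Moran model with $N$ homogeneously mixing cells, where type $i-1$ becomes type $i$ at rate $u_i$. If $u_2^{-1/2}\ll N\ll 1/u_1$, it is nearly exponential with rate $Nu_1u_2^{1/2}$ \cite{N02}. Durrett, Schmidt and Schweinsberg \cite{DSS} found the limits at the two ends of this range, and Schweinsberg \cite{Sch} found all the limits when the mutation rates are equal.

In the spatial model the cells occupy the $N=L^d$ sites of $(\Z\bmod L)^d$, and all have type 0 at time 0. Cells of type 0 divide at rate 1 and cells of type 1 at rate $\lambda=1+s$. The daughter takes the place of one of the $2d$ neighbors, chosen uniformly. The parameters $u_1,u_2,s$ depend on $N$. Let
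\[
h_1(u)=u^{1/3},\qquad h_2(u)=u^{1/2}\log^{1/2}(1/u),\qquad h_d(u)=u^{1/2}\quad(d\ge3),
\]
and let $g_d(u)$ be $u^{1/3}$, $\log^{-1/2}(1/u)$ and $1$ in the same three cases. The theorem of Durrett and Moseley \cite{DM}, which for $d=1$ is due to Komarova \cite{K06}, states that for certain constants $\gamma_d$ the variable $Nu_1\gamma_dh_d(u_2)\tau_2$ is asymptotically exponential with mean one, provided that
\begin{equation}\label{old}
1/h_d(u_2)\ll N\ll g_d(u_2)/u_1\qquad\text{and}\qquad |s|\ll h_d(u_2).
\end{equation}
For advantageous mutations, Durrett, Foo and Leder \cite{DFL} and Foo, Leder and Schweinsberg \cite{FLS} obtained limit laws in a simplified model in which successful families are deterministically growing balls.

We work with the lattice model, and throughout the paper we assume only that
\begin{equation}\label{H}
N\to\infty,\qquad u_2\to0,\qquad s\to0,\qquad s\ge -C\bigl(1/N+h_d(u_2)\bigr)
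\end{equation}
for some constant $C$. The rate $u_1>0$ is arbitrary. To state the results we need a scale for size and a scale for time. For $d\ge3$ let $\beta_d$ be the probability that simple random walk on $\Z^d$ never returns to its starting point. Put
\[
\beta(x)=\begin{cases}1/x,&d=1,\\ \pi/\log x,&d=2,\\ \beta_d,&d\ge3,\end{cases}
\qquad\quad
n_*=\frac1{h_d(u_2)}\times\begin{cases}1,&d=1,\\ \sqrt{2\pi},&d=2,\\ \sqrt{\beta_d},&d\ge3,\end{cases}
\]
so that $u_2n_*^2/\beta(n_*)\to1$. With $s^+=\max(s,0)$, define
\begin{gather*}
n=\min\{N,\ n_*,\ 1/s^+\},\qquad \beta=\beta(n),\qquad T=n/\beta,\\
a_N=Nu_1/\beta,\qquad b_N=u_2nT,\qquad \ell_N=N/n,\qquad \theta_N=sn .
\end{gather*}
By passing to a subsequence we may suppose that the last four quantities have limits $a\in[0,\infty]$, $b\in[0,1]$, $\ell\in[1,\infty]$ and $\theta\in(-\infty,1]$. We call the mutation \emph{almost neutral} if $b>0$ or $\ell<\infty$, that is, if $|s|=O(1/N+h_d(u_2))$. Otherwise we call it \emph{advantageous}. In that case $n=1/s$ for large $N$.

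Let $\omega(y)=1$ if $d=1$ and $\omega(y)=y(1-y/\ell)$ if $d\ge2$. Let $v$ solve
\begin{equation}\label{ode}
\omega(y)(v''+\theta v')=byv\quad\text{on }(0,\ell)
\end{equation}
with $v(0)=1$ and $v(\ell-)=0$, and put $\gamma=-v'(0)>0$ and $\nu=\gamma/n$. When $\ell=\infty$ and $b>0$,
\[
\gamma=\frac\theta2-b^{1/3}\,\frac{Ai'}{Ai}\Bigl(\frac{\theta^2}{4b^{2/3}}\Bigr)\quad(d=1),\qquad
\gamma=\frac{\theta+\sqrt{\theta^2+4b}}2\quad(d\ge2),
\]
where $Ai$ is the Airy function. In the advantageous case $\nu=s$. Finally, let
\begin{equation}\label{tg}
t_g=T\log\bigl(2+\min\{\ell_N,1/b_N\}\bigr)+\Bigl(\frac{T^{d/2}}{u_2}\Bigr)^{1/(d+1)}+\frac1{Nu_2}.
\end{equation}

\begin{theorem}\label{th1}
Let $d\ge1$. Then $P(\tau_2>t/Nu_1\nu)\to e^{-t}$ for all $t\ge0$ if and only if $Nu_1\nu\,t_g\to0$.
\end{theorem}

To compare this with \cite{DM}, suppose that $N\gg1/h_d(u_2)$ and $|s|\ll h_d(u_2)$. The condition then reduces to $Nu_1\ll\beta(n_*)$. In $d=1$ and $d\ge3$ we recover the theorem of \cite{DM} and see that its upper bound on $N$ is necessary. In $d=2$ the statement in \cite{DM} needs two corrections. The constant is $\gamma_2=(2\pi)^{-1/2}$ rather than $\pi^{-1/2}$, and $g_2(u)$ in (\ref{old}) must be replaced by $1/\log(1/u)$.

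The next result covers every population size and every value of $u_1$.

\begin{theorem}\label{th2}
Let $d\ge1$ and suppose the mutation is almost neutral.
\begin{itemize}
\item[(i)] If $a=0$, and $e_1,e_2$ are independent mean one exponentials, then
\[
\sup_t\Bigl|P(\tau_2>t)-P\Bigl(\frac{e_1}{Nu_1\nu}+\frac{e_2}{Nu_2}>t\Bigr)\Bigr|\to0 .
\]
\item[(ii)] If $0<a<\infty$, $b>0$ and $\ell=\infty$, then $P(\tau_2>Tt)\to\exp(-a\int_0^t\varrho(r)\,dr)$. For $d\ge2$, $\varrho$ solves $\varrho'=b+\theta\varrho-\varrho^2$ with $\varrho(0)=0$. For $d=1$,
\[
\varrho(t)=\lim_{y\downarrow0}\frac1y\Bigl(1-E_y\exp\Bigl(-b\int_0^tZ_r\,dr\Bigr)\Bigr),
\]
where $Z$ is the diffusion with generator $F''+\theta F'$, stopped at $0$.
\item[(iii)] If $0<a<\infty$, $b>0$ and $\ell<\infty$, then
\[
P(\tau_2>Tt)\to\begin{cases}
E\exp\bigl(-b\int_0^tY_r\,dr\bigr),&d\ge2,\\[3pt]
E\exp\bigl(\frac\theta2W_t-\frac{\theta^2}8\langle W\rangle_t-b\int_0^tY_r\,dr\bigr),&d=1,
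\end{cases}
\]
with $Y$ and $W$ as described below.
\item[(iv)] If $a=\infty$, or if $a>0$ and $b=0$, then
\begin{equation}\label{det}
\sup_t\Bigl|P(\tau_2>t)-\exp\Bigl(-Nu_2\int_0^t(1-e^{-u_1r})\,dr\Bigr)\Bigr|\to0 .
\end{equation}
\end{itemize}
\end{theorem}

For $d\ge2$, $Y$ is the Wright--Fisher diffusion started at 0 with generator
\begin{equation}\label{WF}
y(1-y/\ell)(F''+\theta F')+a(1-y/\ell)F'.
\end{equation}
For $d=1$, run coalescing standard Brownian motions on a circle of circumference $\ell$ backwards to time 0, from independent uniform points at times $t_1,\dots,t_k$. Let $\Gamma$ be the time integral of the number of particles. Then $Y$ is the continuous $[0,\ell]$-valued process with
\begin{equation}\label{mom}
E\prod_{i=1}^k(1-Y_{t_i}/\ell)=E\exp(-a\Gamma/\ell),
\end{equation}
and $W$ is the martingale $W_t=Y_t-a\int_0^t(1-Y_r/\ell)\,dr$. The existence of $Y$ is part of the proof.

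When $d\ge2$ and $\theta=0$, the limit in (ii) is $(\cosh t)^{-a}$, the law found in \cite{DSS} for homogeneous mixing. Our last result shows how far this agreement goes. Let $\tau_2^{\rm mix}$ be the waiting time in the homogeneously mixing model in which the number of 1's jumps
\[
k\to k+1\ \text{ at rate }\lambda w(k)+u_1(N-k),\qquad k\to k-1\ \text{ at rate }w(k)=\beta k(1-k/N).
\]
For $d\ge3$ let $s_*=u_2^{2/(d+2)}$ and $\Lambda=\log(1/u_2)$. For $d=2$ let $s_*=u_2^{1/2}\log(1/u_2)$ and $\Lambda=\log\log(1/u_2)$.

\begin{theorem}\label{th3}
Let $d\ge2$. If the mutation is almost neutral, or if $0\le s\le s_*\Lambda^{-4}$, then
\[
\sup_t\bigl|P(\tau_2>t)-P(\tau_2^{\rm mix}>t)\bigr|\to0 .
\]
If $s\ge s_*\Lambda^2$ and $N\ge1/u_2$, there is a choice of $u_1$ for which this fails.
\end{theorem}

The scales in these results can be understood as follows.
\begin{itemize}
\item[(A1)] A type-1 family reaches size $k\le n$ with probability of order $1/k$, and needs time of order $k/\beta(k)$ to do so. At size $n$ it fills the torus, or produces a type 2, or starts to be driven by selection. The mean number of such families founded in time $T$ is of order $a_N$.
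\item[(A2)] The exponential law requires that the delay between the founding of a successful family and $\tau_2$ be negligible. The three terms of (\ref{tg}) account for exponential growth, for spreading at speed $T^{-1/2}$, and for waiting after the torus is full.
\item[(A3)] In time $T$ a family spreads over about $T^{d/2}$ sites. It is slowed by crowding before it mutates if $u_2T^{1+d/2}\ll1$, that is, if $s\gg s_*$.
\end{itemize}

We do not treat mutations more deleterious than (\ref{H}) allows. For advantageous mutations outside the range of Theorem~\ref{th3}, we decide when the exponential law holds but do not identify the other limits.

Diffusion limits for the voter model on its natural time scale are known. Cox \cite{Cox} treated the torus, and Cox, Durrett and Perkins \cite{CDP} treated $\Z^d$. General graphs, mutation, and selection of order $1/N$ are considered in \cite{CCC,CC,Chen}, and the convergence to (\ref{WF}) is a result of this kind. Our other results need estimates that remain accurate when the 1's are few and the time is much longer than $T$. In \cite{DM} small families are handled by assuming an exact formula for the size of their boundary. We use instead an identity that holds in every configuration.

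\section{The key to the proof}\label{sec2}

Let $\xi_t$ be the set of 1's in the process without mutations to type 2. We identify it with its indicator and write $X_t=|\xi_t|$. Then $\tau_2$ is the first point of a process with intensity $u_2X_t$, so
\begin{equation}\label{FK}
P(\tau_2>t)=E\exp\Bigl(-u_2\int_0^tX_r\,dr\Bigr),\qquad E\int_0^{\tau_2}u_2X_r\,dr=1 .
\end{equation}
Let $p$ be the uniform distribution on the neighbors of 0. Put $B=\langle\xi,p*(1-\xi)\rangle$, the number of boundary edges divided by $2d$, and put $Q=u_1(N-X)$. The generator $\cL$ of $\xi_t$ satisfies
\[
\cL F(X)=B\,\cD F(X)+Q\,\nabla F(X),\qquad \cD F(k)=\nabla^2F(k-1)+s\nabla F(k),
\]
where $\nabla F(k)=F(k+1)-F(k)$. The function $S(k)=\sum_{0\le j<k}\lambda^{-j}$ has $\cD S=0$. Let $\sigma_M=\inf\{t:X_t\ge M\}$. From now on $N$ is large, and $c,C,C_R$ are positive constants that do not depend on $N$.

The difficulty is that $B$ is not a function of $X$. We deal with it by means of a resolvent corrector, a device familiar from the theory of additive functionals \cite{KV}. Let $p_t$ and $\bar p_t$ be the kernels of rate one simple random walk on the torus and on $\Z^d$. For $0<\alpha\le1$ let $G_\alpha(x)=\int_0^\infty e^{-\alpha t}p_t(x)\,dt$ and $\bar G_\alpha=\int_0^\infty e^{-\alpha t}\bar p_t(0)\,dt$. We use the standard bounds $p_t(0)-1/N\le Ct^{-d/2}$ and $0\le p_t(0)-\bar p_t(0)\le C/N$. With the local limit theorem they give
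\begin{equation}\label{green}
0\le G_\alpha(0)-\bar G_\alpha\le\frac C{\alpha N},\qquad
\bar G_\alpha=\begin{cases}(\alpha^2+2\alpha)^{-1/2},&d=1,\\ \pi^{-1}\log(1/\alpha)+O(1),&d=2,\\ 1/\beta_d+O(\alpha^{1/2}),&d\ge3.\end{cases}
\end{equation}
Define
\[
q=\alpha G_\alpha,\qquad B_\alpha=\langle\xi,q*(1-\xi)\rangle,\qquad \hat\beta=\frac1{G_\alpha(0)},\qquad m=\frac{\hat\beta}{2\alpha},\qquad H=mB_\alpha .
\]
Thus $q$ is a probability distribution, and $B_\alpha$ measures the boundary of $\xi$ at distance $\alpha^{-1/2}$.

\begin{lemma}\label{key}
Changing one site changes $H$ by at most $m$. In every configuration,
\begin{gather}
\bigl|\cL H-(\hat\beta B_\alpha-B)\bigr|\le m(|s|B+Q),\label{id}\\
0\le X(1-X/N)-B_\alpha\le C(\alpha X^{2/d})^{1/2}\,X(1-X/N).\label{sparse}
\end{gather}
\end{lemma}

\begin{proof}
The first claim holds because $q$ has total mass one. Let $\cL_0$ be the generator when $s=u_1=0$. Under $\cL_0$ the total flip rate is $2B$, and $\cL_0\xi(x)=(p*\xi-\xi)(x)$. A change of $\pm1$ at $x$ changes $\langle\xi,q*\xi\rangle$ by $\pm2q*\xi(x)+q(0)$. Since $p*q-q=\alpha(q-\delta_0)$ and $B_\alpha=X-\langle\xi,q*\xi\rangle$,
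\[
\cL_0B_\alpha=-2\langle\xi,(p*q-q)*\xi\rangle-2q(0)B=2\alpha B_\alpha-B/m .
\]
So $\cL_0H=\hat\beta B_\alpha-B$. The flip rates of $\cL$ and $\cL_0$ differ in total by at most $|s|B+Q$, which gives (\ref{id}).

Let $\xi^\circ=\xi-X/N$. The middle term of (\ref{sparse}) equals $\int_0^\infty\alpha e^{-\alpha t}\langle\xi^\circ,p_t*\xi^\circ\rangle\,dt$. The inner product is nonnegative and is unchanged if $\xi$ is replaced by $1-\xi$. With $X'=\min(X,N-X)\le2X(1-X/N)$, it is therefore at most
\[
\min\{X',\,X'^2(p_t(0)-1/N)\}\le X'\min\{1,CXt^{-d/2}\}\le CX'X^{1/d}t^{-1/2}.
\]
Integrating gives (\ref{sparse}).
\end{proof}

The upper bound $B_\alpha\le X$ already gives an estimate of the right order in all dimensions.

\begin{lemma}\label{upper}
There are $c,C$, depending only on $d$, such that if $\mu\ge3$ and $\mu|s|\le c$, then for any initial state, any $u_1\ge0$ and any bounded stopping time $\zeta$,
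\[
E\int_0^\zeta B\,dr\le C\beta(\mu)\,E\int_0^\zeta X\,dr+C\mu\,EX_\zeta .
\]
\end{lemma}

\begin{proof}
Take $\alpha=\beta(\mu)/\mu$. By (\ref{green}), $\hat\beta\le C\beta(\mu)$ and $m\le C\mu$. Apply Dynkin's formula to $H$, using (\ref{id}), $0\le H\le mX$ and $E\int_0^\zeta Q=EX_\zeta-X_0-sE\int_0^\zeta B$. The result is $(1-2m|s|)E\int_0^\zeta B\le\hat\beta E\int_0^\zeta X+mEX_\zeta$.
\end{proof}

We will usually take $\mu=\eta n$ with $\eta$ small and fixed, so that $\beta(\mu)\le2\beta/\eta$. For example, $x^*=\sup_{r\le t}EX_r$ satisfies $x^*\le Nu_1t+C(t/\eta T+\eta)x^*$. Hence there is a $\delta>0$ such that
\begin{equation}\label{mean}
EX_t\le2Nu_1t\qquad\text{for }t\le\delta T .
\end{equation}

\begin{lemma}\label{exit}
(a) If $M\le\min(N,Rn+1)$, then $E\int_0^{\sigma_M}(B/n^2+Q/n)\,dr\le C_R$.

(b) If $a_Nb_N$ is bounded, $R$ is large and $M\ge Rn/b_N$, then $\limsup P(\sigma_M<\tau_2)\le CR^{-1/2}$.
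\end{lemma}

\begin{proof}
For (a), apply Dynkin's formula to $U(k)=e^{(|\theta|+2)k/n}$, which has $\cD U\ge n^{-2}$ and $\nabla U\ge n^{-1}$.

For (b) we may take $M=\lceil Rn/b_N\rceil$. Let $\zeta=\tau_2\wedge\sigma_M$. Lemma~\ref{upper} with $\mu=n/\sqrt R$, together with (\ref{FK}) and $\beta/u_2=n^2/b_N$, gives $E\int_0^\zeta B\le C\sqrt R\,n^2/b_N$. Since $\cL[X(X-1)]=2(1+sX)B+2XQ$,
\[
M(M-1)P(\sigma_M<\tau_2)\le2(1+|s|M)E\int_0^\zeta B\,dr+\frac{2Nu_1}{u_2}\le C(R^{3/2}+a_Nb_N)\Bigl(\frac n{b_N}\Bigr)^2.\qedhere
\]
\end{proof}

In $d\ge2$ we can choose $\alpha$ so that $H$ is small and at the same time (\ref{sparse}) is nearly an equality. Given $\alpha$ and an integer $M\le N$, let
\[
\eps=\frac1{\alpha T}+(\alpha M^{2/d})^{1/2}+|\beta\bar G_\alpha-1|,
\]
and suppose that $\eps\to0$. Since $\beta/\alpha N\le1/\alpha T$, (\ref{green}) gives $|\hat\beta/\beta-1|\le C\eps$. By Lemma~\ref{key}, whenever $X\le M$,
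\begin{equation}\label{close}
m\le C\eps n,\qquad H\le mX(1-X/N),\qquad |\cL H-w(X)+B|\le C\eps\,(w(X)+B+nQ).
\end{equation}
If $M=O(n)$, then $\eps\to0$ for $\alpha=(Tn^{2/d})^{-1/2}$, because $n^{2/d}\ll T$. We make this choice except in Section~\ref{sec7}.

\begin{lemma}\label{repl}
Let $d\ge2$ and $\eps\to0$. Let $\zeta=\tau_2\wedge\sigma_M$ and
\[
J=E\int_0^\zeta\Bigl(\frac B{n(n+X)}+\frac Q{n+X}\Bigr)dr .
\]
Suppose that a function $g(r,k)$ on $[0,t]\times\{0,\dots,M\}$ satisfies
\begin{equation}\label{symbol}
|\nabla^jg|\le\frac C{n(n+k)^{j+1}}\quad(j=0,1,2),\qquad
|\partial_rg|\le C\Bigl(\frac\beta{n^2(n+k)}+\frac{Nu_1}{n(n+k)^2}+\frac{u_2}n\Bigr),
\end{equation}
where the last bound is needed only for $0<k<M$. Then, with constants that do not depend on $t$,
\[
\Bigl|E\int_0^{\zeta\wedge t}g(r,X)(B-w(X))\,dr\Bigr|\le C\eps(1+J),\qquad
E\int_0^\zeta\frac{w(X)}{n(n+X)}\,dr\le C(1+J).
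\]
\end{lemma}

\begin{proof}
Write $(\partial_r+\cL)(gH)=g\cL H+H\partial_rg+H\cL g+\Xi$. The term $\Xi$ comes from products of increments and is at most $Cm(B+Q)/n(n+X)^2$ in absolute value. Substituting (\ref{close}) and (\ref{symbol}) in each of the four terms gives, for $X<M$,
\[
\bigl|(\partial_r+\cL)(gH)-g\,(w-B)\bigr|\le C\eps\Bigl(\frac{B+w}{n(n+X)}+\frac Q{n+X}+u_2X\Bigr).
\]
Also $|gH|\le C\eps$. Let $J'=E\int_0^{\zeta\wedge t}w/n(n+X)\,dr$, which is finite. Dynkin's formula and (\ref{FK}) bound the first expectation by $C\eps(1+J+J')$. The choice $g=1/n(n+k)$ then gives $J'\le J+C\eps(1+J+J')$. So $J'\le C(1+J)$ for every $t$, and both claims follow.
\end{proof}

\section{Proof, part I: Frequent mutations}\label{sec3}

\begin{lemma}\label{lln}
If $a_N\max(b_N,1/\ell_N)\to\infty$, then (\ref{det}) holds.
\end{lemma}

\begin{proof}
Let $t_0=\min\{1/u_1,(Nu_1u_2)^{-1/2}\}$ and $k_0=Nu_1t_0$. Then
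\[
T/t_0=\max\{a_N/\ell_N,(a_Nb_N)^{1/2}\}\to\infty,\qquad k_0=\min\{N,n(a_N/b_N)^{1/2}\}\ge n .
\]
Fix $R$. By Lemma~\ref{upper} and (\ref{mean}), $E\int_0^{Rt_0}B\le C(\beta Rt_0/\eta+\eta n)Rk_0$ for every small $\eta$, so this expectation is $o(nk_0)$. Let $x(t)=N(1-e^{-u_1t})$. We have
\[
X_t-x(t)=\int_0^te^{-u_1(t-r)}(sB\,dr+d\cM_r),
\]
where $\cM$ is a martingale with $d\langle\cM\rangle\le(3B+Nu_1)\,dr$. Since $|s|\le C/n$,
\begin{equation}\label{L1}
\sup_{t\le Rt_0}E|X_t-x(t)|=o(k_0).
\end{equation}
We may assume that $u_2k_0t_0=\min(1,Nu_2/u_1)$ converges.

Suppose the limit is positive. By (\ref{FK}) and (\ref{L1}), the difference in (\ref{det}) tends to 0 uniformly on $[0,Rt_0]$. Since $x(t)\ge k_0/2$ for $t\ge t_0$, both terms are at most $e^{-c(R-1)}+o(1)$ after time $Rt_0$. Let $R\to\infty$.

Suppose the limit is 0, so that $t_0=1/u_1$ and $k_0=N$. The process is attractive and starts empty, so $EX_t$ increases. Thus $E(N-X_t)\le(e^{-R}+o(1))N$ for all $t\ge Rt_0$. As $t_0\ll1/Nu_2$, it follows that $u_2\int_0^{t/Nu_2}X\,dr\to t$ in $L^1$. Both terms in (\ref{det}) are therefore uniformly close to $e^{-Nu_2t}$.
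\end{proof}

This proves Theorem~\ref{th2}(iv) when $a=\infty$. If $0<a<\infty$ and $b=0$, then $\ell<\infty$ and $Nu_2/u_1=b_N\ell_N^2/a_N\to0$. Lemma~\ref{exit}(a) with $M=N$ gives $u_2E\int_0^\infty(N-X)\,dr\le Cnu_2/u_1\to0$. So again both terms in (\ref{det}) are uniformly close to $e^{-Nu_2t}$.

\section{Proof, part II: Rare mutations and diffusion limits}\label{sec4}

We begin with (\ref{ode}), which is regular on $[0,\ell)$ once the factor $y$ is cancelled in $d\ge2$. For $\ell=\infty$ the solution $v$ is an exponential, or an exponential times an Airy function. For $\ell<\infty$ it is a multiple of the entire power series solution that vanishes at $\ell$. The equation says that $(e^{\theta y}v')'$ is a nonnegative multiple of $v$. Hence $v$ is positive and decreasing, and the solution $\tilde v$ with $\tilde v(0)=0$ and $\tilde v'(0)=1$ is increasing. For $0<R<\ell$, the solution with $v_R(0)=1$ and $v_R(R)=0$ is $v_R=v-v(R)\tilde v/\tilde v(R)$. It decreases on $[0,R]$, and $\gamma(R):=-v_R'(0)\to\gamma$ as $R\uparrow\ell$.

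Fix $R<\ell$, and let $M=\lceil Rn\rceil$ and $\zeta=\tau_2\wedge\sigma_M$. Then
\begin{equation}\label{hours}
E\int_0^\zeta X\,dr\le C_R\,nT .
\end{equation}
In $d=1$ this follows from Lemma~\ref{exit}(a), because $X\le MB$ before $\zeta$. In $d\ge2$ that lemma gives $J\le C_R$, and we apply the second bound of Lemma~\ref{repl} with $w(X)\ge\beta X/C_R$. The next lemma applies to both almost neutral and advantageous mutations.

\begin{lemma}\label{rare}
If $a=0$ and $\kappa=Nu_1\gamma(R)/n$, then $P(\kappa\zeta>t)\to e^{-t}$.
\end{lemma}

\begin{proof}
Note that $\kappa T=\gamma(R)a_N\to0$. Let $F(k)=v_R(k/n)$ and $\zeta'=\zeta\wedge(t/\kappa)$. We claim that
\begin{equation}\label{claim}
E\bigl[e^{\kappa\zeta'}F(X_{\zeta'});\ \zeta'<\tau_2\bigr]\to1 .
\end{equation}
For $d=1$ this is proved in Section~\ref{sec5}. For $d\ge2$, Dynkin's formula shows that the left side minus 1 is
\[
E\int_0^{\zeta'}e^{\kappa r}\bigl\{(B-w)\cD F+(w\cD F-u_2XF)+(Q\nabla F+\kappa F)\bigr\}\,dr .
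\]
The function $e^{\kappa r}\cD F(k)$ satisfies (\ref{symbol}) for $r\le t/\kappa$, so the first term contributes $o(1)$. By (\ref{ode}) the second term is $o(X/nT)$, uniformly for $X\le M$. By the choice of $\kappa$ the third is $O(\kappa(X+1)/n)$. Now (\ref{hours}) gives (\ref{claim}).

Since $F(M)=O(1/n)$, (\ref{claim}) says that $E[F(X_{t/\kappa});\kappa\zeta>t]\to e^{-t}$. By (\ref{hours}),
\[
\int_0^\infty E\bigl[|1-F(X_{t/\kappa})|;\ \kappa\zeta>t\bigr]\,dt\le C_R\,\kappa T\to0 .
\]
So $P(\kappa\zeta>t)\to e^{-t}$ locally in $L^1$, and by monotonicity pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(i)]
The ratio of the two rates is $Nu_1\nu/Nu_2=\gamma a_N/b_N\ell_N$, so the term $e_2/Nu_2$ is negligible if $b>0$. If $\ell=\infty$, then $b>0$, and Lemma~\ref{exit}(b) gives $\limsup P(\tau_2\ne\zeta)\le CR^{-1/2}$. The result follows from Lemma~\ref{rare} on letting $R\to\infty$.

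If $\ell<\infty$, take $R=(1-\eta^2)\ell$. The process $S(N)-S(X_t)$ is a nonnegative supermartingale comparable to $N-X_t$. So after time $\sigma_M$, with conditional probability at least $1-C\eta$, $X$ never falls below $(1-\eta)N$. Given the past at time $\zeta$, on $\{\zeta<\tau_2\}$, the variable $e_2=u_2\int_\zeta^{\tau_2}X\,dr$ is exponential with mean one. With probability at least $1-C\eta$ we then have
\[
e_2\le Nu_2(\tau_2-\zeta)\le e_2/(1-\eta).
\]
If $b>0$, this shows that $\tau_2-\zeta$ is negligible. If $b=0$, then $P(\zeta=\tau_2)\le C_Rb_N\to0$ by (\ref{hours}). In both cases, rescale time by the smaller of the two rates, pass to a subsequence along which their ratio converges in $[0,\infty]$, apply Lemma~\ref{rare} and let $\eta\to0$. The limit law is continuous, so the distribution functions converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1} in the almost neutral case]
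In every dimension $T^{d/2}\ge cn$, so $T^{d/2}/u_2\le CT^d/nu_2$. Also $1/nu_2=T/b_N=\ell_N/Nu_2$. It follows that $t_g$ is comparable to $T+1/Nu_2$. The condition of the theorem therefore says that $a=0$ and $Nu_1\nu\ll Nu_2$. When $a=0$, the theorem follows from Theorem~\ref{th2}(i). When $a>0$, (\ref{mean}) gives $P(\tau_2\le t/Nu_1\nu)\le b_Nt^2/\gamma^2a_N$ for small $t$, which excludes the exponential law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(ii) and (iii) for $d\ge2$]
Now let $R$ be arbitrary and $M=\min(N,\lceil Rn\rceil)$. The martingale $H(\xi_t)-\int_0^t\cL H\,dr$ has predictable quadratic variation at most $m^2\int_0^t(3B+Q)\,dr$. By (\ref{close}), Lemma~\ref{exit}(a) and Doob's inequality, for fixed $t$,
\[
E\sup_{t'\le Tt\wedge\sigma_M}\Bigl|\int_0^{t'}(B-w(X))\,dr\Bigr|=O(\eps n^2).
\]
The process $Y^N_t=X_{Tt}/n$ has jumps of size $1/n$. Its compensator is $n^{-1}\int_0^{Tt}(sB+Q)$, and its predictable quadratic variation is $n^{-2}\int_0^{Tt}((2+s)B+Q)$. Until $Y^N$ exceeds $R$, these are uniformly close in probability to
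\[
\int_0^t(\theta Y^N_r+a)(1-Y^N_r/\ell)^+\,dr\qquad\text{and}\qquad\int_0^t2Y^N_r(1-Y^N_r/\ell)^+\,dr .
\]
The martingale problem for (\ref{WF}) is well posed by the Yamada--Watanabe criterion. These are the hypotheses of the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}, so $Y^N\Rightarrow Y$. With (\ref{FK}) this proves (iii). When $\ell=\infty$, It\^o's formula shows that
\[
\exp\Bigl(-\varrho(t-r)Y_r-a\int_0^{t-r}\varrho-b\int_0^rY\Bigr),\qquad 0\le r\le t,
\]
is a bounded martingale, which proves (ii).
\end{proof}

\section{Proof, part III: One dimension}\label{sec5}

Let $R<\ell$, $M=\lceil Rn\rceil$ and $\zeta=\tau_2\wedge\sigma_M$. Up to time $\zeta$, the set $\xi_t$ consists of $B$ intervals and evolves as follows. Each end of each interval moves outward at rate $\lambda/2$ and inward at rate $1/2$. Intervals of length one are created at rate $u_1$ at each vacant site. After each such event, intervals that have become adjacent are merged, one pair at a time. Let $\Sigma$ be the sum of $|I||I'|$ over all mergers of two intervals $I,I'$ up to and including time $\zeta$.

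\begin{lemma}\label{merge}
If $a=0$, or if $a<\infty$ and $\ell=\infty$, then $E\Sigma=o(n^2)$. If $a=0$, then also $E\sum_{I\ne I'}|I||I'|=o(n^2)$ at any stopping time $\zeta'\le\zeta$.
\end{lemma}

\begin{proof}
If $a=0$ let $\phi\equiv1$. Otherwise let $\phi(x)=\phi_0(x/\sqrt{nN})$ on the circle of length $N$. Here $\phi_0$ is smooth and even, takes values in $[0,1]$, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. In both cases $\phi=1$ on $[-M,M]$ and $\|\phi''\|_\infty=o(n^{-2})$. Also $u_1\sum_x\phi(x-y)=o(1/n)$ uniformly in $y$, since $a_N=Nu_1n$.

Let $\psi(k)=\min(k,S(k))$. This function is concave, has $\cD\psi\le0$, and satisfies $k/C_R\le\psi(k)\le k$ for $k\le M$. Writing $z_I$ for the midpoint of $I$, put
\[
D=\sum_{\{I,I'\}}\psi(|I|)\,\psi(|I'|)\,\phi(z_I-z_{I'}),
\]
where the sum is over pairs of distinct intervals. When an interval grows or shrinks, its midpoint moves by $\pm1/2$ with equal probability. So these moves contribute at most $C\|\phi''\|_\infty X^2=o(X/n)$ to the drift of $D$. The creation of intervals also contributes $o(X/n)$.

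Suppose intervals of lengths $k$ and $l$ merge. Their own term, which is at least $kl/C_R$, disappears. The new midpoint is the average of the old ones with weights $k$ and $l$, and $\psi(k)/k$ is nonincreasing. By Taylor's formula, the terms involving a third interval therefore increase in total by at most $\|\phi''\|_\infty M^2kl=o(kl)$. Dynkin's formula and (\ref{hours}) now bound both $ED_{\zeta'}$ and $E\Sigma$ by $o(1/n)\,E\int_0^\zeta X\,dr=o(n^2)$.
\end{proof}

We use this through the following observation. Suppose $F(0)=1$, $|\nabla F|\le C/n$ and $|\nabla^2F|\le C/n^2$ on $[0,M]$. Then for $k+l\le M$,
\begin{equation}\label{prod}
|F(k+l)-F(k)F(l)|\le|F(k+l)-F(k)-F(l)+1|+|1-F(k)|\,|1-F(l)|\le\frac{Ckl}{n^2}.
\end{equation}

\begin{proof}[Proof of (\ref{claim}) for $d=1$]
Let $F(k)=v_R(k/n)$ and $\Phi=\prod_IF(|I|)$. By (\ref{ode}), $\cD F(k)-u_2kF(k)=o(n^{-2})$. Hence, apart from mergers, $(\cL-u_2X+\kappa)\Phi$ equals $o(B/n^2)+O(\kappa(X+1)/n)$. Its expected integral up to $\zeta'$ tends to 0 by Lemma~\ref{exit}(a) and (\ref{hours}). By (\ref{prod}), mergers change $\Phi$ by at most $C\Sigma/n^2$ in total. So $E[e^{\kappa\zeta'}\Phi(\xi_{\zeta'});\zeta'<\tau_2]\to1$. Repeated use of (\ref{prod}) gives $|\Phi-F(X)|\le Cn^{-2}\sum_{I\ne I'}|I||I'|$, and the second part of Lemma~\ref{merge} finishes the proof.
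\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(ii) for $d=1$]
Let $Z^N$ be the random walk that jumps up at rate $\lambda$ and down at rate 1, stopped at 0. Put
\[
f(r,k)=E_k\exp\Bigl(-u_2\int_0^rZ^N\Bigr),\qquad \rho(r)=1-f(r,1),
\]
so that $\partial_rf=\cD f-u_2kf$. Fix $t$ and $R\ge2$. For $r\le Tt$ and $k\le M$ we have $|\partial_rf|\le u_2(k+|s|r)\le C/n^2$, and hence $|\lambda\nabla f(k)-\nabla f(k-1)|\le C/n^2$. Since $0\le f\le1$, some $k\le n$ has $|\nabla f(k)|\le2/n$. Iterating from there gives $|\nabla f|\le C/n$, and then $|\nabla^2f|\le C/n^2$, on $[0,M]$. In particular $|1-f(r,k)-k\rho(r)|\le Ck^2/n^2$. Take $k=\lfloor ny\rfloor$, apply Donsker's theorem, and let $y\downarrow0$. This shows that the limit defining $\varrho$ exists and that $n\rho(Tr)\to\varrho(r)$ boundedly on $[0,t]$.

Now let
\[
\Phi(r,\xi)=\exp\Bigl(-Nu_1\int_0^{Tt-r}\rho\Bigr)\prod_If(Tt-r,|I|).
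\]
Apart from mergers, $(\partial_r+\cL-u_2X)\Phi=u_1X\rho(Tt-r)\Phi$. By (\ref{hours}), its expected integral up to $\zeta\wedge Tt$ is $O(u_1n^2)=O(1/\ell_N)$. Mergers are negligible by (\ref{prod}) and Lemma~\ref{merge}. Since $0\le\Phi\le1$ and $\Phi(Tt,\cdot)=1$,
\[
|P(\tau_2>Tt)-\Phi(0,\emptyset)|\le P(\sigma_M<\tau_2)+o(1).
\]
We have $\Phi(0,\emptyset)\to\exp(-a\int_0^t\varrho)$. Let $R\to\infty$ and use Lemma~\ref{exit}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(iii) for $d=1$]
As in \cite[Section 5]{DM}, we compare with the law $\tilde P$ under which both types divide at rate $(1+\lambda)/2$. Under $\tilde P$, given space-time points all have type 0 exactly when no mutation falls on the coalescing random walks that trace their ancestry. Choose the sites independently and uniformly. By Donsker's theorem, these finitely many walks and their meeting times converge after rescaling. Since $u_1T\to a/\ell$, the mixed moments of $Y^N_t=X_{Tt}/n$ converge to those in (\ref{mom}).

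Let $\cM_t$ be $X_t$ minus the number of mutations up to time $t$. Under $\tilde P$ it is a martingale with jumps $\pm1$, and $\langle\cM\rangle=(1+\lambda)\int B$. Lemma~\ref{upper} with $\mu=\eta n$, together with $X\le Cn$, gives $\tilde E\int_0^{\eta^2T}B\le C\eta n^2$ from every initial state. By Aldous's criterion, $W^N_t=\cM_{Tt}/n$ is tight, and its limits are continuous. By Doob's inequality, $Y^N_t-W^N_t-a_N\int_0^t(1-Y^N_r/\ell_N)\,dr\to0$ locally uniformly in probability. Hence $Y$ exists and $(Y^N,W^N)\Rightarrow(Y,W)$. If local martingales with uniformly bounded jumps converge in law, then they converge jointly with their quadratic variations \cite[Section VI.6]{JS}. So $[W^N]\Rightarrow\langle W\rangle$ jointly with the above.

Record mutations and replacements as distinct events. The density of $P$ with respect to $\tilde P$ up to time $Tt$ is then
\[
\lambda^{\cM_{Tt}/2}\Bigl(1-\frac{s^2}{(2+s)^2}\Bigr)^{[\cM]_{Tt}/2}\ \Rightarrow\ \exp\Bigl(\frac\theta2W_t-\frac{\theta^2}8\langle W\rangle_t\Bigr).
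\]
These densities are bounded in $L^2$, since $|\cM_{Tt}|$ is at most $N$ plus a Poisson variable with mean $O(n)$. The result follows from (\ref{FK}).
\end{proof}

\section{Proof, part IV: Advantageous mutations}\label{sec6}

In this section $n=1/s$, $b=0$ and $\ell=\infty$. We show that a successful family needs time of order $t_g$ to produce a type 2. The upper bound rests on an isoperimetric inequality, which we prove by the translation argument of Coulhon and Saloff-Coste \cite{CSC}.

\begin{lemma}\label{iso}
If $1\le X\le N/2$ and $\alpha$ is small, then $B_\alpha\ge cX\min\{1,\alpha^{-1/2}X^{-1/d}\}$.
\end{lemma}

\begin{proof}
For $z\in\Z^d$ let $e(z)$ be the number of $x\in\xi$ with $x+z\notin\xi$. Then $e(z+z')\le e(z)+e(z')$. Let $l=\lceil\alpha^{-1/2}\rceil$. By the local limit theorem, $B_\alpha\ge cl^{-d}\sum_{z\in\{0,\dots,l\}^d}e(z)$.

Let $V$ be uniform on $\{0,\dots,jl-1\}^d$. Coordinatewise, $V=\sum_{i=0}^{j-1}\lfloor(V+i)/j\rfloor$. Each summand lies in $\{0,\dots,l\}^d$ and takes each value with probability at most $l^{-d}$. So $Ee(V)\le CjB_\alpha$. On the other hand, if $j=\lceil CX^{1/d}/l\rceil$ with $C$ large, then
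\[
P(x+V\in\xi)\le X\Bigl(\frac1L+\frac1{jl}\Bigr)^d\le\Bigl(2^{-1/d}+\frac{X^{1/d}}{jl}\Bigr)^d\le\frac34,
\]
so $Ee(V)\ge X/4$.
\end{proof}

\begin{lemma}\label{grow}
$E\int_0^{\tau_2}1\{X_r\ge n\}\,dr\le Ct_g$.
\end{lemma}

\begin{proof}
Let $M_1=1/(2u_2t_g)$, so that $M_1\le\min(N/2,n/b_N)$. By (\ref{FK}), the expected time before $\tau_2$ with $X\ge M_1$ is at most $2t_g$. It remains to bound the time spent in $[n,M_1]$, and we may assume $M_1\ge n$.

Take $\alpha=K_1/T$. By (\ref{green}) we can fix $K_1$ so large that $ms\le1/2$, and then $\hat\beta\ge c\beta$. Let $Z=Kn+X+sH/2$, where $K\ge1$ is a constant. The jumps of $Z$ are at most 2, and by (\ref{id}),
\[
\cL Z\ge cB_\alpha/T+B/4n+Q/2 .
\]
Define $U$ on $[n,\infty)$ by $U(n)=0$ and
\[
U'(z)=\frac{T+T^{1/2}z^{1/d}}{z(1+z/M_1)^2}.
\]
Then $|U''(z)|\le3U'(z)/z$. If $K$ is large, Taylor's formula gives
\[
\cL U(Z)\ge U'(Z)\Bigl\{\cL Z-\frac C{Kn}(B+Q)\Bigr\}\ge cU'(Z)B_\alpha/T\ge0 .
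\]
When $n\le X\le M_1$ we have $X\le Z\le(K+2)X$, and Lemma~\ref{iso} gives $\cL U(Z)\ge c$. So the expected time spent in $[n,M_1]$ is at most
\[
CU(\infty)\le CT\log(2+M_1/n)+CT^{1/2}M_1^{1/d}\le Ct_g ,
\]
where the last step uses $T^{d/2}/u_2\le t_g^{d+1}$.
\end{proof}

For the lower bound, let $\xi^0_t$ be the process with $u_1=0$ started from a single 1 at the origin, and let $X^0_t=|\xi^0_t|$.

\begin{lemma}\label{clone}
$EX^0_t\le C\min\{e^{Ct/T},\ n^{-1}(T+t^2/T)^{d/2},\ N/n\}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time $X^0\ge n$. Since $S(X^0)$ is a martingale and $S(k)\ge ck$ for $k\le n+1$,
\begin{equation}\label{small}
P(\sigma<\infty)\le C/n,\qquad E[X^0_t;\,t<\sigma]\le C .
\end{equation}
This gives the third bound. In $d=1$ we have $B\le1$, so $EX_t^0\le C+(C/n)(n+1+st)\le C(1+t/T)$, which gives the other two.

Let $d\ge2$ and $\pi_t(x)=P(x\in\xi^0_t)$. The process is additive because $s\ge0$, so $\pi_{t+r}\le\pi_t*\pi_r$. Also $\partial_t\pi_t\le\lambda p*\pi_t-\pi_t$, so $\pi_t\le e\,p_{\lambda t}$ for $t\le n$. For such $t$, Lemma~\ref{upper} with $\mu=c\beta n$ gives
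\[
EX^0_t=1+sE\int_0^tB\,dr\le1+C\beta .
\]
Lift $\pi_t$ to a symmetric measure $\bar\pi_t$ on $\Z^d$ by dividing the mass of each site equally among its preimages nearest to 0. Since $n/T=\beta$, for $t\le n$ and each coordinate $i$,
\[
\sum_x\bar\pi_t(x)e^{\pm x_i/\sqrt T}\le EX^0_t+e\sum_x\bar p_{\lambda t}(x)\bigl(\cosh(x_i/\sqrt T)-1\bigr)\le1+C\beta .
\]
For general $t$, $\pi_t$ is dominated by the projection of a convolution of at most $t/n+1$ such measures. The same exponential moments of this convolution are at most $Ce^{Ct/T}$. This gives the first bound. It also shows that $\pi_t$ has mass at most 1 outside a cube of side $C\sqrt T(1+t/T)$. By (\ref{small}), the mass inside the cube is at most $C$ plus $C/n$ times its volume. Since $T^{d/2}\ge cn$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1} in the advantageous case]
Here $\nu=1/n$. Suppose that $Nu_1t_g/n\to0$. Then $a=0$, so Lemma~\ref{rare} applies to $\zeta=\tau_2\wedge\sigma_M$ with $M=\lceil Rn\rceil$. Since $\lambda^{-X}$ is a supermartingale, the probability that $X$ falls below $n$ after $\sigma_M$ is at most $e^{1-R}+o(1)$. If it does not, then $\tau_2-\zeta$ is at most the integral in Lemma~\ref{grow}, whose mean is $o(n/Nu_1)$. Letting $R\to\infty$ gives the exponential law.

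Conversely, suppose that $Nu_1t_g/n\ge c_0>0$ along a subsequence. We may assume that the same term of (\ref{tg}) is the largest throughout. Let $\eta$ be small and $t=\eta n/Nu_1\le\eta t_g/c_0$. Additivity gives $EX_r\le Nu_1\int_0^rEX^0_{r'}\,dr'$, so by Lemma~\ref{clone},
\[
P(\tau_2\le t)\le C\eta\,\min\bigl\{b_N(t/T)e^{Ct/T},\ u_2t(T+t^2/T)^{d/2},\ Nu_2t\bigr\}.
\]
If the first term of (\ref{tg}) is the largest, then $t/T\le C\eta\log(1/b_N)$, and the first entry of the minimum tends to 0. If the second term is the largest, then it exceeds $T$, and the second entry is at most $C\eta$. If the third term is the largest, the third entry is at most $C\eta$. In each case $\limsup P(\tau_2\le t)\le C\eta^2$, which is less than $1-e^{-\eta}$ for small $\eta$.
\end{proof}

\section{Proof, part V: Comparison with homogeneous mixing}\label{sec7}

We now prove Theorem~\ref{th3}. In the homogeneously mixing model $B$ is replaced by $w(X)$. The conclusions of Lemma~\ref{upper} (for $\mu\le n$) and Lemma~\ref{repl} are then trivial, so Lemma~\ref{exit} and Sections~\ref{sec3} and \ref{sec4} apply to $\tau_2^{\rm mix}$ as well. The limits in Theorem~\ref{th2}(ii) and (iii) are continuous and vanish as $t\to\infty$. For (iii) this is because $E\int_0^\infty(\ell-Y_r)\,dr<\infty$ by Lemma~\ref{exit}(a). This settles the almost neutral case.

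Suppose next that the mutation is advantageous and $s\le s_*\Lambda^{-4}$. If $a_Nb_N\to\infty$, then Lemma~\ref{lln} applies to both models. So we may assume that $a_Nb_N$ is bounded. Let $f(t,k)$ be the probability that $\tau_2^{\rm mix}>t$ when there are initially $k$ cells of type 1. Then
\begin{equation}\label{back}
\partial_tf=w\,\cD f+u_1(N-k)\nabla f-u_2kf .
\end{equation}

\begin{lemma}\label{deriv}
For each $j$ there is a $C_j$ such that $|\nabla^jf(t,k)|\le C_j(n+k)^{-j}$ for all $t$ and $0\le k\le N-j$.
\end{lemma}

\begin{proof}
Realize the model on the sites $1,\dots,N$. For each ordered pair of sites, replacement arrows occur at rate $\beta/N$, and arrows that only 1's can use occur at rate $s\beta/N$. Place marks for the two mutations at rates $u_1$ and $u_2$ at each site. Let $\chi_r$ be the set of sites at time $t-r$ from which a 1 would reach a type-2 mark before time $t$. The process $\chi$ is exchangeable and starts empty. Its size $K$ increases at rate $(u_2+\beta sK/N)(N-K)$ and decreases at rate $\beta K(K-1)/N$. No type 2 appears exactly when $\chi$ avoids the type-1 marks and the initial 1's. This is the case $j=0$ of
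\[
(-\nabla)^jf(t,k)=E\Bigl[e^{-u_1\int_0^tK};\ \chi_t\cap\{1,\dots,k+j\}=\{k+1,\dots,k+j\}\Bigr],
\]
and the general case follows by induction, using exchangeability. Again by exchangeability, the right side is at most $1/\binom{k+j}j$ and at most $E(K_t/N)^j$. Finally, $K_t$ is stochastically smaller than its stationary law on $\{1,\dots,N\}$. The ratio of the stationary weights at $i+1$ and $i$ is at most $(b_N\ell_N^2+\ell_Ni)/i(i+1)$, which is below $1/2$ for $i\ge4\ell_N$. Hence $E(K_t/N)^j\le C_jn^{-j}$.
\end{proof}

Let $g(r,k)=\cD f(t-r,k)$, extended linearly to $k=0$ and $k=N$. Lemma~\ref{deriv} gives the first bounds in (\ref{symbol}). To get the last one, apply $\cD$ to (\ref{back}) and use $|\nabla^jw|\le C\beta(n+k)^{1-j}$. The three terms of (\ref{back}) produce the three terms in (\ref{symbol}). The constants do not depend on $t$.

Let $M=\min(N,\lceil Rn/b_N\rceil)$ and $\alpha=\Lambda^2/T$. The hypothesis on $s$ gives $1/T\le Cu_2^{2/(d+2)}\Lambda^{-4}$ and $\log(1/b_N)\le C\Lambda$. Since $n/b_N=1/u_2T$,
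\[
\frac1{\alpha T}=\Lambda^{-2},\qquad(\alpha M^{2/d})^{1/2}\le C_R\Lambda^{-1-4/d}.
\]
By (\ref{green}), $|\beta\bar G_\alpha-1|$ is $O(\alpha^{1/2})$ in $d\ge3$. In $d=2$ it is $O(\Lambda/\log(1/u_2))$, because $\log n$ and $\log(1/\alpha)$ are both $\frac12\log(1/u_2)+O(\Lambda)$. Thus $\eps\Lambda\to0$.

The function $U(k)=\log(2n+k)$ has $\cD U\ge c/n(n+k)$ and $\nabla U\ge c/(n+k)$. So Dynkin's formula gives $J\le C\log(2+M/n)\le C_R\Lambda$.

In the spatial model, (\ref{back}) shows that $(\partial_r+\cL-u_2X)f(t-r,X)=(B-w)g$. With $\zeta'=\tau_2\wedge\sigma_M\wedge t$, Lemma~\ref{repl} gives
\[
\sup_t\bigl|E[f(t-\zeta',X_{\zeta'});\ \zeta'<\tau_2]-f(t,0)\bigr|\le C_R\,\eps\Lambda\to0 .
\]
If $M=N$, the expectation equals $P(\tau_2>t)$, since the two models agree once all cells have type 1. If $M<N$, it differs from $P(\tau_2>t)$ by at most $P(\sigma_M<\tau_2)$. Letting $R\to\infty$ and using Lemma~\ref{exit}(b) proves the first assertion of Theorem~\ref{th3}.

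For the second assertion, let $s\ge s_*\Lambda^2$ and $N\ge1/u_2$, so that the mutation is advantageous. Put $x=u_2^{-2/(d+2)}/T\ge c\Lambda^2$. The second term of (\ref{tg}) is $t_2=Tx^{(d+2)/(2d+2)}$, while $\log(1/b_N)\le C(\Lambda+\log x)$. Therefore
\[
t_{\rm mix}:=T\log(2+1/b_N)+1/Nu_2\ll t_2 .
\]
Lemma~\ref{grow} holds for the homogeneously mixing model with $t_{\rm mix}$ in place of $t_g$. To see this, take $Z=Kn+X$ in its proof, delete the term $T^{1/2}z^{1/d}$ from $U'$, and use $sw(X)\ge X/2T$ for $X\le N/2$. Now choose $u_1=n/Nt_2$. The sufficiency argument of Section~\ref{sec6} shows that $\tau_2^{\rm mix}/t_2$ converges to an exponential with mean one. Since $Nu_1\nu t_g\ge1$, Theorem~\ref{th1} shows that $\tau_2/t_2$ does not. \qed

\end{document}
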